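\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ric}{{\mathrm{Ric}}}
\newcommand{\Rm}{{\mathrm{Rm}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ALF}{{\mathrm{ALF}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fm}{{\mathfrak{m}}}

\title{Mass and dynamical instability on ALF manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

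\begin{abstract}
We give a short proof of the theorem of Kim and Ozuch that the Kerr, Taub-Bolt, and Chen-Teo metrics are dynamically unstable under Ricci flow. Using the bounded Killing field, we write down a deformation of the metric with nonnegative scalar curvature and negative relative mass. The flow preserves both properties, and together they prevent it from returning. The same deformation gives a positive direction for the second variation of $\lambda_{\ALF}$. The proof solves no elliptic equation, fixes no gauge, and uses no monotonicity formula.
\end{abstract}

\maketitle

\section*{Introduction}

Complete Ricci-flat metrics are fixed points of the Ricci flow, and their role as limits of the flow depends on whether they attract the metrics around them. In dimension four, a natural class in which to study this is that of asymptotically locally flat (ALF) metrics, whose ends have cubic volume growth and look locally like $\RR^3\times S^1$.

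Besides hyperk\"ahler examples such as Taub-NUT, this class contains the Kerr and Taub-Bolt metrics and the metrics of Chen and Teo \cite{CT11}. These three families are conformally K\"ahler but not hyperk\"ahler \cite{AA24, BG23}. Kim and Ozuch \cite{KO25} proved that they are dynamically unstable. We deduce their theorem from one explicit deformation.

\subsection*{Dynamical instability of Ricci-flat ALF metrics}

Let $(M^4,g)$ be Ricci-flat and ALF, with radius function $\rho\ge1$, and set
\[
    \norm{k}_{C^j_\sigma}=\sum_{i=0}^j\sup_M\rho^{\sigma+i}|\nabla^ik|.
\]
For a nearby metric $g'=g+k$ with integrable scalar curvature, the relative mass and the renormalized Perelman functional are defined in \cite{KO25}, following \cite{Has11, DO20}, by
\begin{align*}
    m(g',g)&=\lim_{r\to\infty}\int_{\{\rho=r\}}\langle\div k-\nabla\Tr k,\,n\rangle,\\
    \lambda_{\ALF}(g',g)&=\inf_{\phi\in C_c^\infty(M)}\int_M\big(4|d\phi|_{g'}^2+R_{g'}(1+\phi)^2\big)\,dv_{g'}-m(g',g),
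\end{align*}
where $n$ is the outward unit normal. According to \cite[Definition 5.1]{KO25}, $g$ is \emph{dynamically unstable} if the second variation $\delta^2_g[\lambda_{\ALF}](h,h)$ is positive for some symmetric $2$-tensor $h$ with $|\nabla^jh|=O(\rho^{-\sigma-j})$, $\sigma>\frac12$. The name is justified in \cite[Proposition 5.3]{KO25}, which produces Ricci flows that start close to $g$ and remain at a definite distance from it in $C^{2,\alpha}_\sigma$. We prove both statements.

\begin{theorem}[Dynamical instability]\label{thm:main}
    Let $g$ be a Kerr, Taub-Bolt, or Chen-Teo metric, or more generally a metric as in Assumption~\ref{ass}. Then $g$ is dynamically unstable. More precisely, there are constants $q,b>0$, a symmetric $2$-tensor $h$, and metrics $g_s$ defined for small $|s|$, with
    \begin{equation}\label{eqn:taylor}
        \norm{h}_{C^j_1}<\infty\quad\text{and}\quad\norm{g_s-g-sh}_{C^j_1}=O(s^2)\qquad\text{for all }j\ge0,
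    \end{equation}
    such that the following hold.
    \begin{enumerate}
        \item $\lambda_{\ALF}(g+sh,g)=qs^2+O(|s|^3)$, so that $\delta_g^2[\lambda_{\ALF}](h,h)=2q>0$. Also $\lambda_{\ALF}(g_s,g)>0$ for $s\neq0$.
        \item For any $T>0$, every Ricci flow $(g(t))_{t\in[0,T]}$ with bounded curvature and $g(0)=g_s$ satisfies
        \[
            \sup_M|g(t)-g|+\norm{\nabla(g(t)-g)}_{L^2}\ge b|s|\qquad\text{for all }t\in[0,T].
        \]
    \end{enumerate}
\end{theorem}

Part (1) contains \cite[Theorem 0.3]{KO25}. For $\sigma>\frac12$, the left-hand side in (2) is at most a constant times $\norm{g(t)-g}_{C^1_\sigma}$. So the flow from $g_s$ also stays away from $g$ in $C^{2,\alpha}_\sigma$ for as long as it exists. As in \cite{KO25}, the lower bound depends on $s$.

The proof in \cite{KO25} starts from the destabilizing tensor of Biquard and Ozuch \cite{BO23}, which comes from the conformally K\"ahler structure, and makes it divergence-free one family at a time. Ozuch \cite{Ozu26} later gave a uniform proof of linear instability for ALF Ricci-flat metrics that have a bounded Killing field $X$ and are not locally hyperk\"ahler, including those of \cite{LS25}. His transverse-traceless tensor is
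\begin{equation}\label{eqn:ozuch}
    \tfrac12(1+|X|^2)g-X^\flat\otimes X^\flat+\nabla^2v,
\end{equation}
where $v$ is a quadratically growing solution of a Poisson equation. With either tensor, the passage to Ricci flow goes through the analysis of \cite{KO25}: weighted Fredholm theory, the minimizer in $\lambda_{\ALF}$ and its dependence on the metric, the variation formulas, and the monotonicity formula. We use none of these, and we do not use linear instability.

\subsection*{A mass-decreasing deformation}

Write $V=|X|^2$, with $X$ normalized so that $V\to1$ at infinity. The metrics in Theorem~\ref{thm:main} are
\begin{equation}\label{eqn:gs}
    g_s=\sqrt{1+s}\;D_s^\ast\left[\Big(1+\frac{s^2}{16}\Phi\Big)^2\sqrt{1+sV}\,\Big(g-\frac{s}{1+sV}X^\flat\otimes X^\flat\Big)\right].
\end{equation}
Here $\Phi$ is a quadratic polynomial in the two Ernst potentials of $X$, and $D_s$ is a radial dilation of the end that restores the asymptotics of $g$.

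\begin{theorem}\label{thm:def}
    Under Assumption~\ref{ass}, the metrics \eqref{eqn:gs} satisfy \eqref{eqn:taylor} with $h=\partial_sg_s|_{s=0}$. Moreover, there are $\beta,C>0$ such that for small $|s|$,
    \[
        0\le R_{g_s}\le Cs^2\rho^{-4}\qquad\text{and}\qquad m(g_s,g)\le-\beta s^2.
    \]
\end{theorem}

Theorem~\ref{thm:main} follows quickly. A metric with $R\ge0$ has $\lambda_{\ALF}\ge-m$ by definition. If it is also $\delta$-close to $g$, then the divergence theorem gives $m\ge-C\delta^2$. Since Ricci flow preserves the mass and the condition $R\ge0$, it cannot bring $g_s$ back to $g$.

Several ingredients come from earlier work. The last factor in \eqref{eqn:gs} is a Cheeger deformation \cite{Che73}, and its product with $\sqrt{1+sV}$ is the Riemannian form of the boost used to generate Kaluza-Klein black holes \cite{GW86}. The tangent vector $h$ differs from \eqref{eqn:ozuch} by a Lie derivative. Ozuch also obtains his sign from the maximum principle for the Ernst potentials, and Proposition~\ref{prop:phi} is a pointwise refinement of that argument. Scalar-flat deformations with smaller mass were known for Schwarzschild and Taub-Bolt \cite{BH91, Min09, AKK26}, and Dahl and Kr\"oncke \cite{DK24} derive such deformations from linear instability. Conservation of mass along the flow is due to \cite{DM07, OW07}, and to \cite{KO25} for ALF metrics. The principle that a convergent flow with $R\ge0$ has nonnegative mass is used in \cite{Li18, DO21}. Our contribution is the family \eqref{eqn:gs} and the resulting proof of instability.

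\subsection*{Organization of the paper}
Section~\ref{sec:alf} fixes the setting and relates mass to scalar curvature. Section~\ref{sec:ernst} constructs $\Phi$, and Section~\ref{sec:def} proves Theorem~\ref{thm:def}. Section~\ref{sec:flow} shows that the flow preserves the mass, and Section~\ref{sec:inst} proves Theorem~\ref{thm:main}.

\section{ALF manifolds and relative mass}\label{sec:alf}

Unless another metric is indicated, $\nabla$, $\Delta=\Tr\nabla^2$, norms, and integrals refer to $g$. The norm of a $2$-form is $|F|^2=F_{ij}F^{ij}$. The letter $C$ denotes positive constants that are independent of $s$.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
    \item $(M^4,g)$ is complete, simply connected, and Ricci-flat. It is not hyperk\"ahler for either orientation, that is, $W^+\not\equiv0$ and $W^-\not\equiv0$.
    \item Outside a compact set, $M=(r_0,\infty)\times L$ with $L$ closed and connected. On $L$ there are a vector field $X$, a $1$-form $\eta$ with $\eta(X)=1$ and $\iota_Xd\eta=0$, and an $X$-invariant transverse metric $\gamma$ of curvature $1$. With $g_0=dr^2+r^2\gamma+\eta^2$,
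    \[
        |\nabla^{g_0,j}(g-g_0)|_{g_0}=O(r^{-1-j})\qquad\text{for all }j\ge0.
    \]
    \item $X$ extends to a Killing field of $(M,g)$.
\end{enumerate}
\end{assumption}

The orbits of $X$ need not be closed. Conditions (2) and (3) are part of the definition of a toric ALF metric in \cite[Section 1]{BG23}, and the Kerr, Taub-Bolt, and Chen-Teo metrics are toric ALF \cite{BG23}. They are not hyperk\"ahler, and they live on the simply connected manifolds $S^2\times\RR^2$, $\mathbb{CP}^2\setminus\{\mathrm{pt}\}$, and $\mathbb{CP}^2\setminus S^1$; see \cite[Section 1]{AADNS23}. We use nothing else about them.

Fix a smooth function $\rho\ge1$ equal to $r$ outside a compact set, and let $\Sigma_r=\{r\}\times L$. The area of $\Sigma_r$ is $O(r^2)$, so $\rho^{-p}$ is integrable for $p>3$.

A finite cover of $L$ by small flow boxes of $X$ gives charts $(x^1,x^2,x^3,\tau)$ on the end in which
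\[
    r=|x|,\qquad X=\partial_\tau,\qquad g_0=|dx|^2+(d\tau+\alpha_i(x)\,dx^i)^2,
\]
with $\alpha_i$ homogeneous of degree $-1$. On overlaps, $x$ changes by orthogonal transformations. We write $S=O^\ast(r^{-p})$ if, for every $j$, the $j$-th derivatives of the components of $S$ in these charts are $O(r^{-p-j})$. Thus
\[
    g=|dx|^2+d\tau^2+O^\ast(r^{-1}),
\]
and $S=O^\ast(r^{-p})$ is equivalent to $|\nabla^jS|=O(r^{-p-j})$ for all $j$.

The next lemma is the usual divergence identity behind the definition of mass.

\begin{lemma}\label{lem:mass}
    Let $g'=g+k$ be a smooth metric with $\norm{k}_{C^1_1}<\infty$. There is a universal sum $Q(k,\nabla k)$ of contractions of three copies of $(g+k)^{-1}$ with two copies of $\nabla k$ such that
    \begin{equation}\label{eqn:mass}
        \lim_{r\to\infty}\int_{\{\rho\le r\}}R_{g'}-m(g',g)=\cS(g'):=\int_MQ(k,\nabla k),
    \end{equation}
    where each term on the left exists as soon as the other does. In particular, there is a universal constant $C_0$ such that if $m(g',g)$ exists, $R_{g'}\ge0$, and $|k|\le\frac12$, then
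    \begin{equation}\label{eqn:lower}
        -m(g',g)\le\cS(g')\le C_0\norm{\nabla k}_{L^2}^2.
    \end{equation}
\end{lemma}

\begin{proof}
    The connections of $g'$ and $g$ differ by $A^l_{ij}=\frac12g'^{lp}(\nabla_ik_{jp}+\nabla_jk_{ip}-\nabla_pk_{ij})$. Since $\Ric_g=0$,
    \[
        (\Ric_{g'})_{ij}=\nabla_lA^l_{ij}-\nabla_iA^l_{lj}+A^l_{lp}A^p_{ij}-A^l_{ip}A^p_{lj}.
    \]
    Contracting with $g'^{ij}$ and moving this factor inside the derivatives gives
    \begin{equation}\label{eqn:div}
        R_{g'}=\div U+Q(k,\nabla k),\qquad U^l=g'^{ij}A^l_{ij}-g'^{lj}A^i_{ij},
    \end{equation}
    with $Q$ of the stated form. Here $U=\div k-\nabla\Tr k+O(\rho^{-3})$ and $Q=O(\rho^{-4})$, so \eqref{eqn:mass} follows from the divergence theorem. If $|k|\le\frac12$, then $|Q|\le C_0|\nabla k|^2$, which gives \eqref{eqn:lower}.
\end{proof}

\section{Ernst potentials and the conformal factor}\label{sec:ernst}

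Recall that $V=|X|^2=1+O^\ast(r^{-1})$. The function $\Phi$ in \eqref{eqn:gs} is provided by the following proposition. The inequality $\vartheta<1$ will give the sign of the scalar curvature, and $\kappa>\frac13$ will give the sign of the mass.

\begin{proposition}\label{prop:phi}
    Let $(M,g)$ be as in Assumption~\ref{ass}. There are constants $\vartheta\in(0,1)$ and $\kappa>\frac13$ and a smooth $X$-invariant function $\Phi$ such that
    \[
        \Delta\Phi\le\vartheta|dV|^2,\qquad\Delta\Phi=O(\rho^{-4}),\qquad\Phi=\kappa(V-1)+O^\ast(r^{-2}).
    \]
\end{proposition}

Orient $M$, and let $F=dX^\flat=2\nabla X^\flat$, $F^\pm=\frac12(F\pm\ast F)$, and $P_\pm=\frac12|F^\pm|^2$. We have $F=O^\ast(r^{-2})$, hence $P_\pm=O(\rho^{-4})$. The proof of the proposition rests on the following properties of the Ernst potentials. They are known \cite{AADNS23, Ozu26}, and the last step of the argument is taken from \cite{BO23}.

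\begin{lemma}\label{lem:ernst}
    There are positive $X$-invariant functions $a_\pm=O^\ast(r^{-1})$ such that
    \[
        V=1-a_+-a_-,\qquad\Delta a_\pm=-P_\pm,\qquad|da_\pm|^2=\tfrac12VP_\pm.
    \]
    Neither $P_+$ nor $P_-$ vanishes identically.
\end{lemma}

\begin{proof}
    Since $X$ is Killing, $\div F=-2\Ric(X)=0$. Hence $F^\pm$ are closed and coclosed. They are also $X$-invariant, so $\iota_XF^\pm$ is closed by Cartan's formula. As $M$ is simply connected, $\iota_XF^\pm=da_\pm$ for some functions $a_\pm$, and $Xa_\pm=0$.

    Because $da_\pm=O^\ast(r^{-2})$, the function $a_\pm$ converges along each ray at rate $O(r^{-1})$. Its oscillation on $\Sigma_r$, which is connected and has diameter $O(r)$, is $O(r^{-1})$. After subtracting a constant, we thus have $a_\pm=O^\ast(r^{-1})$. Then $\iota_XF=-dV$ gives the first identity. The second follows from
    \[
        \Delta a_\pm=\nabla^j(X^iF^\pm_{ij})=\tfrac12F^{ji}F^\pm_{ij}=-P_\pm.
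    \]
    The third follows from $g^{kl}F^\pm_{ik}F^\pm_{jl}=\frac14|F^\pm|^2g_{ij}$, which holds for every self-dual or anti-self-dual form.

    Suppose that $F^+\equiv0$. By Kostant's formula for Killing fields, $\nabla_YF$ is a fixed nonzero multiple of $\Rm(X\wedge Y)$. The curvature operator is $W^+\oplus W^-$, so $W^+$ annihilates $(X\wedge Y)^+$ for every $Y$. These forms span $\Lambda^+$ on the dense set $\{X\ne0\}$, so $W^+\equiv0$, a contradiction. The same argument applies to $F^-$. Thus $a_\pm$ is a nonconstant superharmonic function tending to $0$ at infinity, and it is positive by the strong maximum principle.
\end{proof}

In particular $\Delta V=P_++P_-$, and the flux of $V$ is finite and positive:
\begin{equation}\label{eqn:K}
    K:=\lim_{r\to\infty}\int_{\Sigma_r}\partial_rV=\int_M(P_++P_-)>0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
    For $\epsilon>0$, set
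    \[
        \Phi_\epsilon=a_+a_-+\Big(\frac16-2\epsilon\Big)(a_+^2+a_-^2)-\Big(\frac13+\epsilon\Big)(a_++a_-).
    \]
    Both $|dV|^2$ and $\Delta(a_+a_-)$ contain the term $2\langle da_+,da_-\rangle$, which cancels in their difference. Lemma~\ref{lem:ernst} therefore gives
    \[
        |dV|^2-\Delta(a_+a_-)=\sum_\pm\Big(\frac V2+a_\mp\Big)P_\pm,\qquad\Delta(a_\pm^2)=(V-2a_\pm)P_\pm.
    \]
    Substituting $V=1-a_+-a_-$, we find
    \[
        |dV|^2-\Delta\Phi_\epsilon=\sum_\pm\Big(\frac23a_\mp+\epsilon(1-6a_\pm-2a_\mp)\Big)P_\pm.
    \]
    In particular $\Delta\Phi_\epsilon=O(\rho^{-4})$. The functions $1-6a_\pm-2a_\mp$ are positive outside a compact set, and on that set $a_+$ and $a_-$ have positive minima. So we can fix $\epsilon>0$ for which the right-hand side is nonnegative on all of $M$. Now take $\vartheta=(1+\epsilon)^{-1}$, $\Phi=\vartheta\Phi_\epsilon$, and $\kappa=\vartheta(\frac13+\epsilon)>\frac13$.
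\end{proof}

\section{A mass-decreasing deformation}\label{sec:def}

For small $|s|$, put
\[
    c=\sqrt{1+s},\qquad e^{2f}=1+sV,\qquad w=1+\frac{s^2}{16}\Phi,\qquad\overline g=g-\frac{s}{1+sV}X^\flat\otimes X^\flat.
\]
Since $V$ and $\Phi$ are bounded, $w^2e^f\overline g$ is a smooth metric on $M$. Fix a vector field $Z$ equal to $r\partial_r$ outside a compact set, and let $D_s$ be its flow at time $-\log c$. Then $D_s(x,\tau)=(x/c,\tau)$ for large $r$, and \eqref{eqn:gs} reads
\[
    g_s=c\,D_s^\ast(w^2e^f\overline g).
\]
At $s=0$ this is $g$; the symbol $g_0$ continues to denote the model metric. Theorem~\ref{thm:def} is the combination of Propositions~\ref{prop:scal} and~\ref{prop:mass} below.

\subsection{Scalar curvature}

\begin{proposition}\label{prop:scal}
    The scalar curvature of $w^2e^f\overline g$ is
    \begin{equation}\label{eqn:scal}
        \frac{3s^2}{8e^fw^3}\left(\frac{w\,|dV|^2}{(1+sV)^2}-\Delta\Phi\right).
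    \end{equation}
    Consequently $0\le R_{g_s}\le Cs^2\rho^{-4}$ for small $|s|$.
\end{proposition}

\begin{proof}
    By continuity it suffices to work on $\{X\ne0\}$. There, with $e^{2u}=V$ and $\theta=X^\flat/V$,
    \[
        g=\check g+e^{2u}\theta^2,\qquad\overline g=\check g+e^{2(u-f)}\theta^2,
    \]
    where $\check g$ is the metric on the local orbit space. For any invariant metric $\check g+e^{2u}\theta^2$ and any invariant function $\phi$, O'Neill's formulas \cite[Chapter 9]{Bes87} read
    \begin{equation}\label{eqn:oneill}
    \begin{gathered}
        R=R_{\check g}-2\Delta u-E,\qquad\Ric(X,X)=e^{2u}(E-\Delta u),\\
        \Delta\phi=\Delta_{\check g}\phi+\langle du,d\phi\rangle,\qquad\text{where }E=\tfrac14e^{2u}|d\theta|^2_{\check g}.
    \end{gathered}
    \end{equation}
    For the Ricci-flat metric $g$ they give $E=\Delta u$ and $R_{\check g}=3\Delta u$. For $\overline g$ they then give $\Delta_{\overline g}\phi=\Delta\phi-\langle df,d\phi\rangle$ and
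    \begin{align*}
        R_{\overline g}&=3\Delta u-2\Delta_{\overline g}(u-f)-e^{-2f}\Delta u\\
        &=2\Delta f+(1-e^{-2f})\Delta u+2\langle df,du-df\rangle.
    \end{align*}
    From $e^{2f}=1+se^{2u}$ we get $df=(1-e^{-2f})\,du$. Taking the divergence shows that the last two terms above add up to $\Delta f$. Hence
    \[
        R_{\overline g}=3\Delta f.
    \]
    In dimension four, $\phi^2\overline g$ has scalar curvature $\phi^{-3}(R_{\overline g}\phi-6\Delta_{\overline g}\phi)$. For $\phi=e^{f/2}w$ we have
    \[
        \Delta_{\overline g}\phi=e^{f/2}\Big(\Delta w+\frac12w\Delta f-\frac14w|df|^2\Big).
    \]
    So the scalar curvature of $w^2e^f\overline g$ is $e^{-f}w^{-3}(\frac32w|df|^2-6\Delta w)$, which is \eqref{eqn:scal}. Finally, $w(1+sV)^{-2}\ge\vartheta$ for small $|s|$, so the bounds on $R_{g_s}$ follow from Proposition~\ref{prop:phi}.
\end{proof}

\subsection{Decay and relative mass}

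\begin{proposition}\label{prop:mass}
    The estimates \eqref{eqn:taylor} hold with
    \[
        h=\tfrac12(1+V)g-X^\flat\otimes X^\flat-\tfrac12\mathcal{L}_Zg,
    \]
    and
    \[
        m(g_s,g)=-\frac{3\kappa-1}{8}\,Ks^2+O(|s|^3).
    \]
\end{proposition}

\begin{proof}
    On the end, $g=\check g+V\theta^2$ with $\check g=|dx|^2+O^\ast(r^{-1})$ and $\theta=d\tau+O^\ast(r^{-1})$. In these terms,
    \begin{equation}\label{eqn:end}
    \begin{gathered}
        g_s=D_s^\ast\big(c^2\,\Omega_+\check g+\Omega_-V\theta^2\big),\\
        \Omega_\pm:=w^2\Big(\frac{e^f}{c}\Big)^{\pm1}=1+\Big(\frac{\kappa s^2}{8}\pm\frac{s}{2c^2}\Big)(V-1)+O^\ast(r^{-2}).
    \end{gathered}
    \end{equation}
    Since $D_s^\ast(c^2|dx|^2)=|dx|^2$, each component of $g_s-|dx|^2-d\tau^2$ has the form $H(s,x/c)$, where $H$ and its $s$-derivatives are $O^\ast(r^{-1})$ uniformly in $s$. Differentiating in $s$ replaces $H$ by $\partial_sH-\frac1{2c^2}r\partial_rH$, which is in the same class. Taylor's formula now gives \eqref{eqn:taylor}, and differentiating \eqref{eqn:gs} at $s=0$ gives the formula for $h$.

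    We turn to the mass. Let $g'=g+O^\ast(r^{-1})$ be $X$-invariant near infinity, and write $g'=\check g'+V'\theta'^2$ there as above. Define
    \[
        \mu(g')=\sum_{i,j=1}^3(\partial_j\check g'_{ij}-\partial_i\check g'_{jj})\frac{x^i}{r}-\partial_rV',\qquad\fm(g')=\lim_{r\to\infty}\int_{\Sigma_r}\mu(g')\,dA_{g_0}.
    \]
    The function $\mu(g')$ does not depend on the chart. The components of $g'$ are independent of $\tau$, with $g'_{\tau\tau}=V'$ and $g'_{ij}=\check g'_{ij}+O^\ast(r^{-2})$. So the integrand in $m(g',g)$ equals $\mu(g')-\mu(g)+O(r^{-3})$.

    Extend $g_0$ to a metric on $M$. On the end, $\mu(g_0)=0$, and $R_{g_0}=-\frac14|d\eta|_{g_0}^2=O(r^{-4})$ by \eqref{eqn:oneill}. Lemma~\ref{lem:mass} therefore shows that $\fm(g)=-m(g_0,g)$ exists. By \eqref{eqn:end},
    \[
        \mu(g_s)(x)=c^{-1}\big(\mu(g)-2\partial_r\Omega_+-\partial_r\Omega_-\big)(x/c)+O(r^{-3}).
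    \]
    The measure $dA_{g_0}$ is $r^2$ times a fixed measure on $L$. Integrating and using \eqref{eqn:K}, we obtain
    \begin{equation}\label{eqn:exact}
        m(g_s,g)=\fm(g_s)-\fm(g)=(c-1)\,\fm(g)-\Big(\frac{s}{2c}+\frac{3\kappa cs^2}{8}\Big)K.
    \end{equation}

    The right-hand side is $\frac s2(\fm(g)-K)+O(s^2)$. On the other hand, $R_{g_s}\ge0$ for both signs of $s$, so \eqref{eqn:lower} and \eqref{eqn:taylor} give $m(g_s,g)\ge-Cs^2$. This forces $\fm(g)=K$, which is the analogue of the equality of the ADM and Komar masses. Since
    \[
        c-1-\frac{s}{2c}=\frac{(c-1)^2}{2c}=\frac{s^2}{8}+O(|s|^3),
    \]
    the proposition follows from \eqref{eqn:exact}.
\end{proof}

\section{Preservation of relative mass under Ricci flow}\label{sec:flow}

The curvature of $g_s$ decays cubically, so conservation of its mass needs only one barrier, as in \cite{DM07, Li18}. We use Shi's estimate in the following form \cite{Shi89}, \cite[Theorem 14.16]{CCG08}: if a complete Ricci flow has bounded curvature on $M\times[0,T]$ and $|\nabla\Rm|$ is bounded at time $0$, then $|\nabla\Rm|$ is bounded on $M\times[0,T]$. In this section, constants may depend on the flow.

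\begin{proposition}\label{prop:flow}
    Let $(g(t))_{t\in[0,T]}$ be a Ricci flow with bounded curvature and $g(0)=g_s$. Then for all $t\in[0,T]$,
    \[
        R_{g(t)}\ge0,\qquad\norm{g(t)-g}_{C^1_1}<\infty,\qquad m(g(t),g)=m(g_s,g).
    \]
\end{proposition}

\begin{proof}
    The metrics $g(t)$ are uniformly equivalent to $g$. Their connections satisfy $|\partial_t\Gamma|\le C|\nabla^{g(t)}\Rm_{g(t)}|$, which is bounded by Shi's estimate. Hence $|d\rho|_{g(t)}$ and $\Delta_{g(t)}\rho$ are bounded, and $|\Delta_{g(t)}\rho^p|\le C_p\rho^p$ for each $p\in\RR$.

    Let $\psi$ be a bounded smooth function with $(\partial_t-\Delta_{g(t)})\psi\le\Lambda\psi$ and $\psi(\cdot,0)\le N\rho^{-6}$, where $\Lambda,N\ge0$. We claim that
    \begin{equation}\label{eqn:mp}
        \psi\le Ne^{Bt}\rho^{-6},\qquad B:=\Lambda+C_{-6}+C_1+1.
    \end{equation}
    For $\delta>0$, the function $\Psi=e^{Bt}(N\rho^{-6}+\delta\rho)$ satisfies $(\partial_t-\Delta_{g(t)})\Psi>\Lambda\Psi$. It exceeds $\psi$ at $t=0$ and outside a compact set. At a first point of contact we would have $(\partial_t-\Delta_{g(t)})(\Psi-\psi)\le0$, which is impossible. So $\psi<\Psi$, and letting $\delta\to0$ proves the claim.

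    Since $(\partial_t-\Delta_{g(t)})R_{g(t)}\ge0$, we may apply \eqref{eqn:mp} to $\psi=-R_{g(t)}$ with $\Lambda=N=0$. This gives $R_{g(t)}\ge0$.

    Next take $\psi=|\Rm|^2+|\nabla\Rm|^2$, computed with respect to $g(t)$. The standard evolution equations give $(\partial_t-\Delta_{g(t)})\psi\le C|\Rm|\psi$. Also $\psi(\cdot,0)=O(\rho^{-6})$, because $g_s=|dx|^2+d\tau^2+O^\ast(r^{-1})$. By \eqref{eqn:mp}, both $\partial_tg(t)$ and $\partial_t\Gamma$ are $O(\rho^{-3})$. Integrating in time,
    \[
        |g(t)-g_s|+|\nabla(g(t)-g_s)|=O(\rho^{-3}).
    \]
    As $\Sigma_r$ has area $O(r^2)$, the tensor $g(t)-g_s$ contributes nothing to the mass.
\end{proof}

\section{Dynamical instability of ALF metrics}\label{sec:inst}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $g_s$, $h$, and $\beta$ be as in Theorem~\ref{thm:def}.

    We first prove (2). If $\sup_M|g(t)-g|\le\frac12$, then Proposition~\ref{prop:flow} and \eqref{eqn:lower} give
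    \[
        C_0\norm{\nabla(g(t)-g)}_{L^2}^2\ge-m(g(t),g)=-m(g_s,g)\ge\beta s^2.
    \]
    So (2) holds with $b=\sqrt{\beta/C_0}$, once $|s|$ is so small that $b|s|\le\frac12$.

    We now prove (1). Since $R_{g_s}\ge0$, the definition of $\lambda_{\ALF}$ gives
    \[
        \lambda_{\ALF}(g_s,g)\ge-m(g_s,g)\ge\beta s^2.
    \]
    It remains to pass from the curve $g_s$ to its tangent line $g'=g+sh$. Put $q=\int_MQ(0,\nabla h)$. By \eqref{eqn:taylor} and the form of $Q$, both $\cS(g_s)$ and $\cS(g')$ equal $qs^2+O(|s|^3)$. Since $\cS(g_s)\ge\beta s^2$ by \eqref{eqn:lower}, we have $q\ge\beta>0$. It is therefore enough to show that
    \begin{equation}\label{eqn:goal}
        \lambda_{\ALF}(g',g)=\cS(g')+O(|s|^3).
    \end{equation}

    The linearized scalar curvature vanishes on $h$, because $R_{g_s}=O(s^2)$. Hence \eqref{eqn:div} gives
    \[
        |R_{g'}|\le Cs^2\big(|h||\nabla^2h|+|\nabla h|^2\big)\le Cs^2\rho^{-4}.
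    \]
    Let $\phi\in C_c^\infty(M)$. Using $2s^2|\phi|\le|s|^3+|s|\phi^2$, we get
    \begin{equation}\label{eqn:error}
        R_{g'}(1+\phi)^2\ge R_{g'}-C\rho^{-4}\big(|s|^3+|s|\phi^2\big).
    \end{equation}
    We also have Hardy's inequality $\int_M\rho^{-2}\phi^2\le C\int_M|d\phi|^2$. Indeed, on $\{r\ge r_1\}$ with $r_1$ large, it follows by integrating the one-dimensional inequality $\int_{r_1}^\infty\phi^2\,dr\le4\int_{r_1}^\infty r^2(\partial_r\phi)^2\,dr$ over $L$. The Poincar\'e inequality on the compact connected domain $\{\rho\le2r_1\}$ then controls the rest of $M$.

    So for small $|s|$, the gradient term absorbs the term $C|s|\rho^{-4}\phi^2$ in \eqref{eqn:error}, and
    \[
        \int_M\big(4|d\phi|_{g'}^2+R_{g'}(1+\phi)^2\big)\,dv_{g'}\ge\int_MR_{g'}\,dv_{g'}-C|s|^3.
    \]
    For $\phi=0$ the left-hand side equals $\int_MR_{g'}\,dv_{g'}$. Since $dv_{g'}=(1+O(|s|))\,dv_g$, we conclude that
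    \[
        \lambda_{\ALF}(g',g)=\int_MR_{g'}\,dv_g-m(g',g)+O(|s|^3).
    \]
    By \eqref{eqn:mass}, this is \eqref{eqn:goal}.
\end{proof}

\begin{remark}
    The coefficient $q$ can be computed. Inserting \eqref{eqn:scal} and Proposition~\ref{prop:mass} into \eqref{eqn:mass}, and using $\int_M\Delta\Phi=\kappa K$, we find
    \[
        \delta_g^2[\lambda_{\ALF}](h,h)=2q=\frac34\int_M|dV|^2-\frac14K.
    \]
    This is $-\frac12$ times the value of the Lichnerowicz quadratic form on \eqref{eqn:ozuch} found in \cite{Ozu26}, in agreement with the second variation formula of \cite{KO25}.
\end{remark}

\end{document}
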